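\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\BE}{\widetilde{\Ric}_\infty}
\newcommand{\BEq}{\widetilde{\Ric}_q}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Lott's theorems from Bochner's formula]
{Lott's Theorems on the Bakry-\'Emery Tensor from Bochner's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive Lott's topological theorem and his submersion theorem for the
Bakry-\'Emery tensor from one pointwise identity. The first proof uses
neither comparison geometry nor a splitting theorem. The second uses
neither O'Neill's formulas nor optimal transport.
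\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a connected Riemannian manifold of dimension $n$, carrying a
measure $\mu=\phi\,d\vol_M$ with $\phi$ smooth and positive. Its
Bakry-\'Emery tensors are
\begin{equation}\label{def}
\BE=\Ric-\Hess(\ln\phi),\qquad
\BEq=\BE-\frac1q\,d\ln\phi\otimes d\ln\phi ,
\end{equation}
where $0<q<\infty$. We give simpler proofs of the two principal results of
Lott's paper \cite{Lott}, his Theorems 1 and 2. His application to collapsing
and his result on distance tubes are not treated here.

The first theorem concerns closed manifolds.

\begin{theorem}\label{thm1}
Let $M$ be closed.
\begin{enumerate}
\item[1.] When $\BE>0$, the group $\pi_1(M)$ is finite.
\item[2.] When $\BE\ge0$, and in particular when $\BEq\ge0$ for some $q$,
the group $\pi_1(M)$ contains $\Z^k$ with finite index for some $k\le n$.
\item[3.] When $\BE\ge0$, the parallel $1$-forms that annihilate $\nabla\phi$
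form a space isomorphic to $H^1(M;\R)$. Thus $b_1(M)\le n$, and equality
forces $M$ to be a flat torus and $\phi$ to be constant.
\item[4.] When $\BE<0$, there are only finitely many isometries of $(M,g)$.
\item[5.] When $\BE\le0$, every Killing field $X$ has $\nabla X=0$ and
$X\phi=0$.
\end{enumerate}
\end{theorem}

The difficult part is the second. Lott builds a warped product metric on
$S^q\times M$, applies the Cheeger-Gromoll theorem \cite{CG} to it, and bounds
the rank by a cohomological argument. A more direct route, which also covers
$\BE\ge0$, goes through Lichnerowicz's weighted splitting theorem
\cite{Lich}; see \cite{FLZ,WW,Wylie}. Both routes rest on a splitting theorem.
Even the short proof of Eschenburg and Heintze \cite{EH} needs Busemann
functions, a Laplacian comparison theorem, and a maximum principle for
nonsmooth functions.

We replace all of this by Lemma \ref{lem1}, a fact of linear elliptic theory
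with no curvature hypothesis. It produces a smooth function with constant
weighted Laplacian whose gradient attains its maximal length. Bochner's
formula then shows at once that the gradient is parallel, and parts 1 and 2
follow. The final passage from a product structure to the fundamental group is
that of Cheeger and Gromoll. For parts 3--5 we use, as Lott does, the
classical argument of Bochner and Yano \cite{Yano}; only the derivation of the
integral formula is shortened.

\medskip
\noindent{\bf Remark:} The approximation used in Lemma \ref{lem1} is the
vanishing discount method of homogenization theory \cite{LPV}. The lemma is a
relative of the existence of nonconstant Lipschitz harmonic functions on
infinite finitely generated groups, for which see \cite{ST}. Bochner's formula
is applied to harmonic functions of linear growth, to split tangent cones at
infinity, in \cite{CCM}.
\medskip

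For the second theorem, let $p:M\to B$ be a Riemannian submersion with compact
fibers $F_b=p^{-1}(b)$. A measure $\mu^M=\phi^M d\vol_M$ pushes forward to
$\mu^B=\phi^B d\vol_B$, where $\phi^B(b)=\int_{F_b}\phi^M d\vol_{F_b}$. The
horizontal lifts of a path in $B$ define a diffeomorphism between the fibers
over its endpoints, called fiber transport.

\begin{theorem}\label{thm2}
Assume that every fiber transport $F_b\to F_{b'}$ carries
$\phi^M d\vol_{F_b}$ to a constant multiple of $\phi^M d\vol_{F_{b'}}$.
Let $r\in\R$.
\begin{enumerate}
\item[1.] The bound $\BE^M\ge r\,g^M$ implies $\BE^B\ge r\,g^B$.
\item[2.] If $\phi^M=1$ and the fibers have dimension $q>0$, then the bound
$\Ric^M\ge r\,g^M$ implies $\BEq^B\ge r\,g^B$.
\end{enumerate}
\end{theorem}

Lott's proof starts from O'Neill's formula for the Ricci tensor,
differentiates the fiber integral $\phi^B$ twice, and cancels the mean
curvature terms. Lott and Villani \cite{LV} recovered part of the theorem by
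optimal transport, and Galaz-Garc\'ia, Kell, Mondino and Sosa \cite{GKMS}
extended that approach to metric-measure foliations. We simply compare
Bochner's formula for one function $f$ on $B$ with Bochner's formula for
$f\circ p$. This gives an exact relation between the two tensors at every
point of $M$.

\medskip
\noindent{\bf Remark:} The principle that curvature can be read from the
weighted Laplacian is due to Bakry and \'Emery \cite{BE}. Testing it on a
function whose Hessian vanishes at a point is standard; see \cite{Sturm}. The
closest precedent that we know is \cite[Appendix A]{GKMS}, where the
Bakry-\'Emery calculus is pulled back from the quotient of a graph. We have
not seen Theorem \ref{thm2} proved in this way, though the argument may be
familiar to experts.
\medskip

Theorem \ref{thm1} is proved in Section \ref{sec2}. Theorem \ref{thm2} is
proved in Section \ref{sec3}, which takes only formula (\ref{bochner}) from
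Section \ref{sec2}. Section \ref{sec4} records some by-products.

\section{Proof of Theorem \ref{thm1}}\label{sec2}

For a vector field $X$ and a function $f$, put
\[
\dv_\phi X=\dv X+X\ln\phi,\qquad Lf=\dv_\phi\nabla f .
\]
Thus $\mathcal{L}_X\mu=(\dv_\phi X)\,\mu$. Regard $\nabla X$ as an
endomorphism of the tangent bundle. Expanding $\nabla_i(X^j\nabla_jX^i)$ and
commuting the two derivatives gives
\[
\dv(\nabla_XX)-X(\dv X)=\Tr\big((\nabla X)^2\big)+\Ric(X,X).
\]
Adding $(\nabla_XX)\ln\phi-XX\ln\phi=-\Hess(\ln\phi)(X,X)$, we get
\begin{equation}\label{basic}
\dv_\phi(\nabla_XX)-X(\dv_\phi X)=\Tr\big((\nabla X)^2\big)+\BE(X,X).
\end{equation}
For $X=\nabla f$ this is the weighted Bochner formula
\begin{equation}\label{bochner}
\tfrac12L|\nabla f|^2-\langle\nabla f,\nabla Lf\rangle
=|\Hess f|^2+\BE(\nabla f,\nabla f).
\end{equation}

We use the following textbook facts about $L$ \cite[Chapters 3 and 6]{GT}.
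\begin{itemize}
\item \emph{Dirichlet problem.} On a compact domain with smooth boundary, for
$\epsilon>0$ and smooth $\psi$, the equation $(\epsilon-L)w=\psi$ has a smooth
solution vanishing on the boundary.
\item \emph{Schauder estimate.} Bounds for $|u|$, $|Lu|$ and $|\nabla Lu|$ on
an open set bound the $C^{2,1/2}$-norm of $u$ on each compact subset. A
$C^2$-function $u$ with $Lu$ smooth is smooth.
\item \emph{Strong maximum principle.} On a connected manifold, a smooth
function $u$ with $Lu\ge0$ that attains its maximum is constant.
\end{itemize}

Call a connected weighted manifold $(Y,g,\phi)$ \emph{cocompact} if $Y=GK$ for
a compact set $K$ and a group $G$ of isometries preserving $\phi$. Such a
manifold has positive injectivity radius. Local estimates on it are uniform,
since $G$ moves any point into $K$.

\begin{lemma}\label{lem1}
If $(Y,g,\phi)$ is cocompact and noncompact, then there is a smooth function
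$f$ on $Y$ such that $Lf$ is constant and $|\nabla f|\le1$, with equality at
some point.
\end{lemma}

\begin{proof}
Let $\rho$ be the distance from a fixed point; it is unbounded. We first
mollify it. Take a smooth cutoff $\chi\ge0$, equal to $1$ near $0$ and with
compact support below the injectivity radius, and put
\[
h(x)=\frac{\int_Y\chi(d(x,y))\,\rho(y)\,d\mu(y)}
{\int_Y\chi(d(x,y))\,d\mu(y)}.
\]
Then $h-\rho$ and the derivatives $\nabla^jh$, $1\le j\le 3$, are bounded. To
see this at $x_0$, subtract the constant $\rho(x_0)$ from $\rho$ and use
$|\rho(y)-\rho(x_0)|\le d(x_0,y)$. Fix $C$ with $|\nabla h|\le C$ and
$|Lh|\le C$.

Let $0<\epsilon<1$. Solve $(\epsilon-L)w=Lh$ with zero boundary values on each
domain of a smooth compact exhaustion of $Y$. Evaluating at the extrema of $w$
gives $\epsilon|w|\le C$. By the Schauder estimate, a subsequence converges to
a smooth solution $w$ on $Y$ with $\epsilon|w|\le C$ and $\nabla w$ bounded.

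Put $u=h+w$ and $a=\sup|\nabla u|<\infty$. Since $u-\rho$ is bounded, we have
$a\ge1$. Since $Lu=\epsilon w=\epsilon(u-h)$, we have
\[
|Lu|\le C,\qquad|\nabla Lu|\le\epsilon(a+C).
\]
Choose $\gamma\in G$ and $y_\epsilon\in K$ with
$|\nabla u|(\gamma y_\epsilon)\ge(1-\epsilon)a$. The function
$f_\epsilon=(u\circ\gamma-u(\gamma y_\epsilon))/a$ vanishes at $y_\epsilon$
and satisfies
\[
|\nabla f_\epsilon|\le1,\quad
|\nabla f_\epsilon|(y_\epsilon)\ge1-\epsilon,\quad
|Lf_\epsilon|\le C,\quad
|\nabla Lf_\epsilon|\le\epsilon(1+C).
\]
By the Schauder estimate, along some sequence $\epsilon\to0$ the functions
$f_\epsilon$ converge in $C^2_{loc}$ to a function $f$, while $y_\epsilon$
converges to a point $y\in K$. Then $|\nabla f|\le1=|\nabla f|(y)$, and $Lf$
is constant. In particular $f$ is smooth.
\end{proof}

\begin{lemma}\label{lem2}
If in addition $\BE\ge0$, then $\nabla f$ is a parallel unit vector field and
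$\BE(\nabla f,\nabla f)=0$.
\end{lemma}

\begin{proof}
As $Lf$ is constant, (\ref{bochner}) gives $L|\nabla f|^2\ge0$. By the strong
maximum principle, $|\nabla f|\equiv1$. So both terms on the right of
(\ref{bochner}) vanish.
\end{proof}

\noindent\emph{Part 1.} Lift $g$ and $\phi$ to the universal cover
$\widetilde M$, which is cocompact under $\Gamma=\pi_1(M)$. If $\BE>0$, then
$\widetilde M$ is compact by Lemma \ref{lem2}, so $\Gamma$ is finite.

\medskip
\noindent\emph{Part 2.} Let $\mathcal P$ be the space of parallel vector
fields on $\widetilde M$, and put $k=\dim\mathcal P\le n$. As $\widetilde M$
is simply connected, $\mathcal P$ has an orthonormal basis of gradients
$\nabla t_1,\dots,\nabla t_k$. Their flows commute, and define an isometric
action $\Phi$ of $\R^k$ with $t\circ\Phi_z=t+z$, where $t=(t_1,\dots,t_k)$.
Put $Y=t^{-1}(0)$. Then $(z,y)\mapsto\Phi_z(y)$ is an isometry
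\[
\R^k\times Y\cong\widetilde M .
\]
By construction, $Y$ has no nonzero parallel field. The group $\Gamma$
preserves $\mathcal P$, so it acts by a product of isometric actions on $\R^k$
and $Y$, each with compact quotient.

Along a straight line in an $\R^k$-direction the Ricci curvature vanishes, so
$\BE\ge0$ says that $\ln\phi$ is concave. Being bounded, it is constant on the
line. Hence $\phi$ is a function on $Y$, and $(Y,\phi)$ is cocompact with
$\BE\ge0$. By Lemma \ref{lem2}, $Y$ is compact.

It follows that $\Gamma$ acts properly on $\R^k$. Thus
$\Gamma\to\operatorname{Isom}(\R^k)$ has finite kernel $N$ and discrete
cocompact image. Bieberbach's theorem \cite{Charlap} says that the
translations in such an image form a subgroup $\Z^k$ of finite index. The
preimage $\Gamma_1$ of this subgroup has finite index in $\Gamma$, so it is
finitely generated. Its commutators lie in $N$, so each generator has finitely
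many conjugates in $\Gamma_1$, and hence a centralizer of finite index. The
center of $\Gamma_1$ therefore has finite index. This finitely generated
abelian group has a torsion-free subgroup of finite index, which meets $N$
trivially and so embeds in $\Z^k$ with finite index. Part 2 follows.

\medskip
\noindent\emph{Part 3.} Integrating (\ref{basic}) over $M$ and integrating by
parts gives
\begin{equation}\label{yano}
\int_M\BE(X,X)\,d\mu
=\int_M\Big[(\dv_\phi X)^2-\Tr\big((\nabla X)^2\big)\Big]\,d\mu .
\end{equation}
Identify $1$-forms with vector fields. By the Fredholm alternative, $Lu=\psi$
is solvable on $M$ whenever $\int_M\psi\,d\mu=0$, and $u$ is unique up to a
constant. So each class in $H^1(M;\R)$ has exactly one closed representative
$X$ with $\dv_\phi X=0$. For this representative $\nabla X$ is symmetric, so
$\Tr((\nabla X)^2)=|\nabla X|^2$. If $\BE\ge0$, then (\ref{yano}) gives
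$\nabla X=0$, and hence $X\ln\phi=\dv_\phi X=0$. Conversely, a parallel $X$
with $X\phi=0$ is closed and has $\dv_\phi X=0$. This gives the isomorphism,
and with it $b_1(M)\le n$.

If $b_1(M)=n$, there is a parallel orthonormal frame annihilating $\phi$, so
$\phi$ is constant. The flows of the frame define an action of $\R^n$ whose
orbit maps are local isometries. The orbits are open, so the action is
transitive, and $M$ is the quotient of $\R^n$ by a lattice.

\medskip
\noindent\emph{Parts 4 and 5.} If $X$ is a Killing field, then $\nabla X$ is
skew-symmetric and (\ref{yano}) reads
\[
\int_M\BE(X,X)\,d\mu=\int_M\big[(X\ln\phi)^2+|\nabla X|^2\big]\,d\mu .
\]
This gives part 5, and shows that $X=0$ if $\BE<0$. By the Myers-Steenrod
theorem \cite[Chapter II]{Kob}, the isometries of a closed manifold form a
compact Lie group whose Lie algebra consists of the Killing fields. Part 4
follows. \qed

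\section{Proof of Theorem \ref{thm2}}\label{sec3}

A bar will denote horizontal lift. For a function $f$ on an open subset of
$B$ we have $\nabla(f\circ p)=\overline{\nabla f}$, so inner products of
gradients commute with pullback. The hypothesis gives the same for $L$.

\begin{lemma}\label{lem3}
$L^M(f\circ p)=(L^Bf)\circ p$.
\end{lemma}

\begin{proof}
By Fubini's theorem, $\mu^M=\int_B\nu_b\,d\mu^B(b)$, where
$\nu_b=\phi^Md\vol_{F_b}/\phi^B(b)$. Fiber transport preserves the measures
$\nu_b$ up to constants, and the constants equal $1$ because each $\nu_b$ has
mass $1$. Put $X=\nabla f$. The local flow $\overline\theta_t$ of
$\overline X$ covers the local flow $\theta_t$ of $X$, and acts on fibers by
fiber transport. So if $\theta_t^*\mu^B=J_t\,\mu^B$, then
$\overline\theta_t^{\,*}\mu^M=(J_t\circ p)\,\mu^M$. Differentiating at $t=0$
gives $\dv_{\phi^M}\overline X=(\dv_{\phi^B}X)\circ p$.
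\end{proof}

Fix $b\in B$, $v\in T_bB$ and $m\in F_b$. Define $f$ near $b$ by
$f(\exp_bw)=\langle v,w\rangle$, so that $\nabla f=v$ and $\Hess f=0$ at $b$.
Let $S$ be the Hessian of $f\circ p$ at $m$. By Lemma \ref{lem3}, the left
side of (\ref{bochner}) has the same value for $f$ at $b$ as for $f\circ p$ at
$m$. The right sides must then agree:
\begin{equation}\label{exact}
\BE^B(v,v)=\BE^M(\overline v,\overline v)+|S|^2 .
\end{equation}
This proves part 1.

The horizontal lift through $m$ of a geodesic $t\mapsto\exp_b(tw)$ is locally
minimizing, because $p$ does not increase lengths. So it is a geodesic, and
$f\circ p$ is linear along it. Hence $S(\overline w,\overline w)=0$ for all
$w\in T_bB$. Only the $q$ vertical directions therefore contribute to $\Tr S$,
and the Cauchy-Schwarz inequality gives
\begin{equation}\label{cs}
|S|^2\ge\tfrac1q(\Tr S)^2 .
\end{equation}
On the other hand, Lemma \ref{lem3} evaluated at $m$ says that
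\begin{equation}\label{trace}
\Tr S+\overline v(\ln\phi^M)=v(\ln\phi^B).
\end{equation}
If $\phi^M=1$, then (\ref{def}) and (\ref{exact})--(\ref{trace}) give
\[
\BEq^B(v,v)=\Ric^M(\overline v,\overline v)+|S|^2-\tfrac1q(\Tr S)^2
\ge\Ric^M(\overline v,\overline v).
\]
This proves part 2. \qed

\section{Remarks}\label{sec4}

\noindent 1. Equation (\ref{exact}) holds at each point of the fiber, whereas
the corresponding formula in \cite[Section 3]{Lott} is an integral over the
fiber. So in Theorem \ref{thm2} it is enough to assume the curvature bound in
horizontal directions, at one point of each fiber. Completeness is not used.

\medskip
\noindent 2. Let $\phi^M$ be any weight satisfying the hypothesis of Theorem
\ref{thm2}, and let $0<s<\infty$. Combining (\ref{exact})--(\ref{trace}) with
the inequality $(x+y)^2/(q+s)\le x^2/q+y^2/s$ gives
\[
\widetilde{\Ric}{}^B_{q+s}(v,v)\ge
\widetilde{\Ric}{}^M_{s}(\overline v,\overline v).
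\]

\medskip
\noindent 3. The proof of Theorem \ref{thm1}.2 does not use the symmetry of
$L$, and it extends to drifts that are not gradients. Let $Z$ be any smooth
vector field on the closed manifold $M$ such that
$\Ric_Z=\Ric-\frac12\mathcal L_Zg$ is nonnegative. Then $\pi_1(M)$ contains
$\Z^k$ with finite index for some $k\le n$.

Indeed, replace $X\ln\phi$ by $\langle Z,X\rangle$ in the definition of
$\dv_\phi$. Formula (\ref{bochner}) and Lemmas \ref{lem1} and \ref{lem2} then
hold for $L=\Delta+Z$ and $\Ric_Z$ with the same proofs, provided that $G$
preserves $Z$ and that $h$ is defined using $d\vol$. Let $\mathcal P$ now
consist of the parallel fields $P$ on $\widetilde M$ for which
$\langle Z,P\rangle$ is constant. This space is $\Gamma$-invariant, and we
split $\widetilde M=\R^k\times Y$ along it. For $P\in\mathcal P$ and any vector
$W$ we have $\langle\nabla_WZ,P\rangle=0$, and so
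\[
\Ric_Z(P,W)=-\tfrac12\langle\nabla_PZ,W\rangle,\qquad\Ric_Z(P,P)=0.
\]
A null vector of a nonnegative form lies in its kernel, so $\nabla_PZ=0$.
Hence $Z$ is the sum of a constant field on $\R^k$ and a $\Gamma$-invariant
field $Z_Y$ on $Y$, with $\Ric_{Z_Y}\ge0$. If $Y$ were noncompact, the lemmas
would give a parallel unit field $\nabla f$ on $Y$ with
$\langle Z_Y,\nabla f\rangle=Lf$ constant. It would belong to $\mathcal P$ and
be orthogonal to $\mathcal P$, which is impossible. So $Y$ is compact, and the
argument ends as before. Splitting theorems for vector fields, under other
hypotheses, can be found in \cite{Wylie}.

\end{document}
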